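\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\mean}[2]{\operatorname{E}_{#1}[#2]}
\newcommand{\bound}[3]{\operatorname{fi}(#1 \mid #2, #3)}
\newcommand{\safe}[2]{\operatorname{safe}(#1 \mid #2)}

\begin{document}
\title{Safe Projections for a Fixed Query}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The frequency of a boolean query can be bounded from itemset frequencies by linear programming. Tatti characterised the safe sets of attributes, on which the data can be projected without changing the bounds of any query on the retained attributes. This leaves open whether a single given query needs its whole minimal safe set, which may be far larger than the query.

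We prove that it does whenever the multilinear polynomial of the query has full degree. This covers all conjunctions, all read-once formulae, and almost all boolean functions. For such a query, an antimonotonic subfamily of the itemsets always gives the correct bounds if and only if it contains every itemset inside the minimal safe set. The same holds for each of the two bounds separately, and the full-degree queries are the only ones for which the statement is true.

The proof also determines exactly when the consistency of a union of two itemset families can be tested one family at a time.
\end{abstract}

\section{Introduction}

Suppose that a binary data set is known only through the frequencies of a family $\F$ of itemsets, and that we ask how often a formula $f$ on a small set $B$ of attributes is true. The possible answers form an interval, whose endpoints are the values of two linear programs~\cite{hailperin}. Each attribute doubles the number of variables in these programs, so we would like to discard all attributes that cannot affect the interval.

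Tatti~\cite{tatti} showed that nothing is lost by projecting to a \emph{safe} set, and that $B$ is contained in a unique minimal safe set, which can be found in polynomial time. He also proved a converse: if $C$ is not safe, then some query is harmed by the projection to $C$. That query is constructed from $C$, however, and it may involve all the attributes of $C$. The converse therefore says nothing about the query $f$ that was actually asked. A distant attribute has to influence $f$ through many intermediate constraints, and the influence could die out on the way. The following example shows an influence that survives.

\begin{example}
\label{ex:intro}
Let the attributes be $a,b,c,d,e$, and let the maximal itemsets of $\F$ be $ac$, $ad$, $bc$, $bd$, $ce$, and $de$. We take the frequencies from the data set
\[
\set{(1,0,0,1,0),\ (1,0,1,0,1),\ (0,1,1,1,0)}
\]
and query $a \land b$. The frequencies show that $e$ implies $c \land \lnot d$, so $c \land d$ has frequency at most $\frac13$. They also show that $b$ and $\lnot a$ both imply $c \land d$ and both have frequency $\frac13$. Hence $b$ and $\lnot a$ coincide, and the answer is $0$. Once $e$ is deleted, the remaining frequencies are also satisfied by
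\[
\set{(1,0,0,0),\ (1,1,1,1),\ (0,0,1,1)},
\]
where the answer is $\frac13$. Thus $e$ is needed, although it shares no itemset with $a$ or $b$.
\end{example}

We prove that the influence never dies out. Let $f$ be any query whose polynomial contains the product of all the attributes of $B$. Then every attribute of the minimal safe set is needed for $f$, and so is every maximal itemset of the projected family. Hence the algorithm of~\cite{tatti} is optimal for each such query individually, among all methods that pass to an antimonotonic subfamily without looking at the frequencies. We place no restriction on the dependency graph or on the sizes of the itemsets, and we show that the assumption on $f$ cannot be weakened.

Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:linked} presents the result on which it rests, and Section~\ref{sec:union} applies that result to unions of families. Section~\ref{sec:formulae} discusses the queries that are covered, together with earlier work, and Section~\ref{sec:concl} concludes. The proofs are collected in the Appendix.

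\section{Preliminaries}
\label{sec:prel}
Let $A$ be a finite set of items. We identify an item with its $0$--$1$ variable, and write $m_W = \prod_{x \in W} x$ for an itemset $W \subseteq A$. A \emph{literal} of $x$ is $x$ or $1-x$. We abbreviate $W \cup \set{x}$ and $W \setminus \set{x}$ to $W+x$ and $W-x$. For real functions on $\set{0,1}^A$, the sum of $gh$ over all points is denoted by $\langle g,h\rangle$.

All families of itemsets are \emph{antimonotonic}, that is, nonempty and closed under taking subsets. The given family $\F$ is assumed to contain all singletons. Its \emph{projection} to $C$ is $\F_C = \set{W \in \F \mid W \subseteq C}$. The \emph{dependency graph} of a family has the items as vertices and the two-element itemsets as edges. We write $\lin \F$ for the linear span of the functions $m_W$, $W \in \F$. It contains every function that depends only on the items of one member of $\F$.

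A distribution $p$ on $\set{0,1}^A$ \emph{satisfies} a vector $\theta = (\theta_W)_{W \in \F}$ if $\mean{p}{m_W} = \theta_W$ for all $W \in \F$. The vector is \emph{consistent} if some distribution satisfies it. A \emph{query on $B$} is a real function $f$ of the items of $B$. For a subfamily $\HH \subseteq \F$, its \emph{frequency interval} is
\[
\bound{f}{\HH}{\theta} = \set{\mean{p}{f} \mid \mean{p}{m_W} = \theta_W \text{ for all } W \in \HH}.
\]
A query on $B$ is a unique linear combination of the functions $m_W$, $W \subseteq B$. It has \emph{full degree} if the coefficient of $m_B$ is not zero.

A set $C$ is \emph{safe} if, for each consistent $\theta$, every distribution on $\set{0,1}^C$ satisfying the frequencies of $\F_C$ extends to a distribution satisfying $\theta$. We will use the following known result.

\begin{theorem}[Tatti {\cite[Sections 3 and 4]{tatti}}]
\label{thr:tatti}
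A set $C$ is safe if and only if, for each connected component of the dependency graph with $C$ removed, the set of its neighbours in $C$ belongs to $\F$. Among the safe sets containing a given set $B$, there is one that is contained in all the others.
\end{theorem}

We denote this minimal safe set by $\safe{B}{\F}$.

\section{Lossless Projection}
\label{sec:main}
In this section the query is fixed, and we describe the itemsets that may be ignored.

\begin{definition}
A subfamily $\HH \subseteq \F$ is \emph{lossless} for $f$ if $\bound{f}{\HH}{\theta} = \bound{f}{\F}{\theta}$ for every consistent $\theta$.
\end{definition}

Safeness asks that every satisfying distribution can be extended, whereas losslessness asks only that two numbers are preserved. Nevertheless, the two requirements lead to the same minimal family.

\begin{theorem}
\label{thr:main}
Let $f$ be a query of full degree on $B$, and let $C = \safe{B}{\F}$. For an antimonotonic subfamily $\HH \subseteq \F$, the following are equivalent:
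\begin{enumerate}
\item[(a)] $\F_C \subseteq \HH$;
\item[(b)] $\HH$ is lossless for $f$;
\item[(c)] $\max \bound{f}{\HH}{\theta} = \max \bound{f}{\F}{\theta}$ for every consistent $\theta$;
\item[(d)] $\min \bound{f}{\HH}{\theta} = \min \bound{f}{\F}{\theta}$ for every consistent $\theta$.
\end{enumerate}
\end{theorem}

The implication from (a) to (b) is due to~\cite{tatti}. The new part is that each of (c) and (d) implies (a). Taking $\HH$ to be a projection tells us which attributes can be discarded.

\begin{corollary}
Let $f$ be a query of full degree on $B$. A projection $\F_{C'}$ is lossless for $f$ if and only if $C' \supseteq \safe{B}{\F}$.
\end{corollary}

In particular, a projection that always preserves the upper bound of the single itemset $B$ preserves both bounds of every query on $B$.

\begin{example}
In Example~\ref{ex:intro}, a safe set containing $a$ and $b$ must contain $c$ and $d$, because $ab \notin \F$. It must then contain $e$, because $cd \notin \F$. By Theorem~\ref{thr:main}, none of the six maximal itemsets can be ignored for either bound of $a \land b$.
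\end{example}

Theorem~\ref{thr:main} fails for every query that violates its assumption.

\begin{theorem}
\label{thr:sharp}
Let $|B| \geq 2$, and let $f$ be a query on $B$ that does not have full degree. Then there is a family $\F$ for which $\F_B$ is lossless for $f$, although $B$ is not safe.
\end{theorem}

\section{Linked Sets}
\label{sec:linked}
To prove Theorem~\ref{thr:main} we remove one itemset $U$ and show that the bound changes. The only obstacle turns out to be a known itemset lying between $U$ and the query.

\begin{definition}
Let $\K$ be a family on $A$, and let $B, U \subseteq A$. A \emph{separator} is a set of items meeting every path from $B$ to $U$ in the dependency graph of $\K$. An item of $B \cap U$ counts as such a path. The sets $B$ and $U$ are \emph{linked} in $\K$ if no separator belongs to $\K$.
\end{definition}

\begin{theorem}
\label{thr:link}
Let $U \notin \K$, and assume that $\K$ and $\K \cup \set{U}$ are antimonotonic and that the latter contains all singletons. Let $B$ and $U$ be linked in $\K$, and let $f$ be a query of full degree on $B$. Then there are real functions $g$ and $\delta$ on $\set{0,1}^A$ such that
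\begin{enumerate}
\item[(i)] $g \in \lin(\K \cup \set{U})$ and $g \geq f$;
\item[(ii)] $g = f$ at every point where $\delta \neq 0$;
\item[(iii)] $\langle \delta, h\rangle = 0$ for all $h \in \lin \K$, but $\langle \delta, f\rangle \neq 0$.
\end{enumerate}
\end{theorem}

We call the pair $(g,\delta)$ a \emph{witness}. We may choose the sign of $\delta$ so that $\langle \delta,f\rangle > 0$. The values of $\delta$ sum to zero, so its negative and positive parts are the same multiple of two distributions $p$ and $q$. These have equal frequencies on $\K$. If a distribution $r$ has the same frequencies as $p$ on $\K \cup \set{U}$, then
\begin{equation}
\label{eq:gap}
\mean{r}{f} \leq \mean{r}{g} = \mean{p}{g} = \mean{p}{f} < \mean{q}{f}.
\end{equation}
Thus the frequency of $U$ strictly improves the upper bound.

The proof has two parts. By deleting and identifying items, we first reduce the problem to a chain of separators from $B$ to $U$ with a rigid structure. We then carry $f$ along the chain, at each step bounding it from above by a full-degree function of the next separator. This produces $g$, and a pass in the opposite direction produces $\delta$.

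\section{Unions of Two Families}
\label{sec:union}
Safeness of $C$ can be read as a statement about two families, namely $\F$ and the family of all subsets of $C$: frequencies that are consistent on each of them are consistent on their union. Theorem~\ref{thr:link} lets us decide this property for any two families.

We say that $\F_C$ is \emph{reducible} if $C$ is the union of two proper subsets $C_1$ and $C_2$ such that $C_1 \cap C_2 \in \F$ and $\F_C = \F_{C_1} \cup \F_{C_2}$. Otherwise it is \emph{irreducible}.

\begin{theorem}
\label{thr:union}
Let $\F$ be the union of antimonotonic families $\HH_1$ and $\HH_2$. The following are equivalent:
\begin{enumerate}
\item[(a)] every vector $\theta$ whose restrictions to $\HH_1$ and $\HH_2$ are consistent is itself consistent;
\item[(b)] every irreducible projection $\F_C$ is contained in $\HH_1$ or in $\HH_2$.
\end{enumerate}
\end{theorem}

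Sufficiency of (b) is the classical gluing of distributions along a common marginal~\cite{vorobev}; see also~\cite{efrs} for reducible families. The theorem says that repeated gluing accounts for all the cases in which (a) holds.

\section{Boolean Formulae and Related Problems}
\label{sec:formulae}
Up to sign, the coefficient of $m_B$ in a boolean function is the number of its satisfying assignments of even weight minus the number of those of odd weight. Hence parity has full degree, and so does every formula with an odd number of satisfying assignments. The latter property is preserved by negation and by conjunction of formulae on disjoint variables. It therefore holds for all read-once formulae over $\land,\lor,\lnot$, including conjunctions and disjunctions of literals. Exactly $\binom{2^n}{2^{n-1}}$ boolean functions of $n$ variables lack full degree, which is a fraction $O(2^{-n/2})$ of them.

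Without full degree, it is no longer enough to know which monomials occur in the query, and the two bounds may need different itemsets.

\begin{example}
\label{ex:low}
Let $\F$ have the maximal itemsets $xy$, $u$, and $v$, and let
\[
f = uv(x-3) + (1-u)(1-v)y.
\]
By linear programming duality, the upper bound is the least mean of a function $G(x,y) - \lambda u - \mu v$ that dominates $f$. For given $\lambda$ and $\mu$, the best choice is
\[
G(x,y) = \max\set{y,\ \lambda,\ \mu,\ x-3+\lambda+\mu}.
\]
The first term is redundant if $\max\set{\lambda,\mu} \geq 1$, and the last term is redundant otherwise. So $G$ depends on at most one variable, and $\theta_{xy}$ never affects the upper bound.

Now give each item the frequency $\frac12$. Without $\theta_{xy}$ the lower bound is $-\frac32$, and it is attained only when $u=v=y=1-x$ with probability one. This is ruled out by $\theta_{xy} = \frac12$. Thus $xy$ is needed for the upper bound of $-f$, but not for that of $f$.
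\end{example}

The condition in Theorem~\ref{thr:tatti} is also the criterion of Asmussen and Edwards~\cite{asmussen} for the collapsibility of a hierarchical log-linear model. Minimal collapsible sets are studied in~\cite{madigan,wang,heng}. Like safeness, collapsibility concerns the entire distribution of the retained attributes, so these results do not imply that an attribute is needed for a prescribed query. Bounds for prescribed queries have been computed in special cases, for example for decomposable families~\cite{dobra,heikinheimo} and for an itemset whose proper subsets are all known~\cite{calders}. The last case corresponds to $B=U$ in Theorem~\ref{thr:link}.

The question of Section~\ref{sec:union} is known in optimisation as the decomposability of multilinear sets. Del Pia and Khajavirad~\cite{delpia} give criteria, for general hypergraphs, in terms of the intersection of the parts. Theorem~\ref{thr:union} is restricted to antimonotonic families, but it decides each individual pair.

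Two standard tools appear in our proof: the ordering of minimal separators, which goes back to Escalante~\cite{escalante}, and the enforcing of constraints by polynomial penalties, as in pseudo-boolean optimisation~\cite{boros}.

\section{Conclusions}
\label{sec:concl}
We asked which itemsets can be ignored when the frequency of one given query is bounded. For a query of full degree, the smallest lossless subfamily is the projection to the minimal safe set. Any further reduction of the family must use the actual frequencies, as the restricted safe sets of~\cite{tatti} do, or accept weaker bounds on some inputs.

Full degree is exactly the condition under which this answer is valid for all families. We have not determined the smallest lossless subfamily for each of the remaining queries. Example~\ref{ex:low} shows that a description of what each bound needs would have to depend on the coefficients of the query.

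\appendix
\section{Appendix}
The theorems are proved in the order in which they were stated. The proof of Theorem~\ref{thr:link} uses none of the others.

\subsection{Proof of Theorem~\ref{thr:main}}
Since $C$ is safe and contains $B$, the families $\F_C$ and $\F$ give the same interval, and so does every family between them. Hence (a) implies (b), which implies (c) and (d). As $-f$ also has full degree, it remains to show that (c) fails whenever (a) does.

Assume that $\F_C \not\subseteq \HH$. By antimonotonicity, some maximal member $U$ of $\F_C$ is not in $\HH$. Let $\K = \F_C \setminus \set{U}$, regarded as a family on $C$.

We claim that $B$ and $U$ are linked in $\K$. Otherwise let $S \in \K$ be a separator, and pick $u \in U \setminus S$. Let $N$ be the component of $u$ in the dependency graph of $\F_C$ with $S$ removed. A path in $N$ from $B$ to $u$, stopped at its first item in $U$, would be a path in the graph of $\K$ avoiding $S$. Hence $N \cap B = \emptyset$. The neighbours of $N$ lie in $S$, so $C \setminus N$ is safe for $\F_C$ by Theorem~\ref{thr:tatti}. By extending distributions first to $C$ and then to $A$, we see that it is safe for $\F$. This contradicts the minimality of $C$.

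Theorem~\ref{thr:link} now gives distributions $p$ and $q$ as in Eq.~\ref{eq:gap}. Set the items outside $C$ to $0$ in both, and let $\theta$ be the frequencies of $p$. Then $\max\bound{f}{\F}{\theta} = \mean{p}{f}$. Each member of $\HH$ lies in $\K$ or has an item outside $C$, so $q$ satisfies the frequencies of $\HH$. Therefore $\max\bound{f}{\HH}{\theta} \geq \mean{q}{f} > \mean{p}{f}$. \qed

\subsection{Proof of Theorem~\ref{thr:sharp}}
Take a new item $v$. Let $\F$ consist of the proper subsets of $B$, the singleton $\set{v}$, and the pairs $\set{v,b}$ for $b \in B$. The set of neighbours of $v$ is $B \notin \F$, so $B$ is not safe. On the other hand $f \in \lin \F_B$, so the frequencies of $\F_B$ determine the mean of $f$. \qed

\subsection{Proof of Theorem~\ref{thr:link}}
We call the members of $\K$ \emph{faces}, and write $\chi_W = \prod_{x \in W}(1-2x)$. If $B=U$, then $(f,\chi_U)$ is a witness. We assume that $B \neq U$ and use induction on $|A|$.

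\subsubsection*{Deleting and identifying items}
A \emph{partner} of an item $z$ is a face $W$ such that $W+z$ is a separator. We show that the following two properties may be assumed.
\begin{enumerate}
\item[(P1)] Every item has a partner.
\item[(P2)] If an edge $xy$ lies neither inside $B$ nor inside $U$, then $x$ has a partner containing $y$, or $y$ has a partner containing $x$.
\end{enumerate}

An item $z \in U$ has the partner $U-z$. Suppose that $z \notin U$ has no partner. Then $B-z$ and $U$ are linked in $\K_{A-z}$. For at least one $e \in \set{0,1}$, the restriction of $f$ to $z=e$ has full degree on $B-z$. Let $(g',\delta')$ be a witness for this restriction. Put $\delta = \delta'$ where $z=e$ and $\delta = 0$ elsewhere, and add to $g'$ a large multiple of $(z-e)^2 \in \lin\K$. This is a witness for $f$.

Suppose next that an edge $xy$ violates (P2). Identify $x$ with $y$, and let $\K'$, $B'$, and $U'$ be the images of $\K$, $B$, and $U$. If the image of a face $W$ were a separator, then its full preimage would be a separator too. Since $W$ is not one, $W$ would contain exactly one of $x,y$ and be a partner of the other. Hence $B'$ and $U'$ are linked in $\K'$, and in particular $U' \notin \K'$. The identification is injective on $B$ and on $U$, so the other assumptions are preserved, and we obtain a witness $(g',\delta')$.

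The monomials of $\K'$ are exactly the restrictions of the monomials of $\K$ to the points with $x=y$, and $m_U$ restricts to $m_{U'}$. We place $\delta'$ on these points, extend $g'$ to a member of $\lin(\K \cup \set{U})$, and add a large multiple of $(x-y)^2 \in \lin\K$. This again gives a witness for $f$.

\subsubsection*{Minimal separators}
Add to the dependency graph a vertex $s$ adjacent to the items of $B$, and a vertex $t$ adjacent to the items of $U$. A \emph{route} is a walk from $s$ to $t$. The separators are the sets of items meeting every route, so each face is avoided by some route.

For an inclusion-minimal separator $S$, let $L(S)$ and $R(S)$ be the components of $s$ and $t$ after $S$ is removed. Every item of $S$ has a neighbour in each of them. A face is a clique, so \emph{no face meets both $L(S)$ and $R(S)$}. We use this fact repeatedly.

We order the minimal separators by letting $S \leq S'$ if $L(S) \subseteq L(S')$. This is equivalent to each of the conditions
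\[
S' \cap L(S) = \emptyset, \qquad S \cap R(S') = \emptyset, \qquad R(S') \subseteq R(S),
\]
and it implies $S \setminus S' \subseteq L(S')$ and $S' \setminus S \subseteq R(S)$.

The separator $U$ is minimal, since its proper subsets are faces. So is $B$. Indeed, take $b \in B$ and a route avoiding a partner of $b$, and shorten it so that it contains only one item of $B$. This item must be $b$, so $B-b$ is not a separator. As $L(B) = \set{s}$ and $R(U) = \set{t}$, the sets $B$ and $U$ are the least and the greatest minimal separators.

A \emph{step} $S \to S'$ is a pair $S < S'$ with no minimal separator strictly between them. For a step we always write
\[
T = S \cap S', \qquad X = S \setminus S', \qquad Y = S' \setminus S.
\]
The items of $X$ \emph{leave} and those of $Y$ \emph{enter}. Both sets are nonempty.

\begin{lemma}
\label{lem:step}
Every step has the following properties.
\begin{enumerate}
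\item[(a)] Each item of $X$ is adjacent to each item of $Y$.
\item[(b)] A separator that misses $L(S)$ and $R(S')$ contains $S$ or $S'$.
\item[(c)] If a partner $W$ of $y \in Y$ misses $R(S')$, then $X \not\subseteq W$, and if $|Y| \geq 2$, then also $S'-y \subseteq W$. Symmetrically, if a partner $W$ of $x \in X$ misses $L(S)$, then $Y \not\subseteq W$, and if $|X| \geq 2$, then also $S-x \subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x \in X$. The outside neighbours of $L(S)+x$ form a separator missing $L(S)$ and $R(S')$. A minimal separator inside it lies between $S$ and $S'$ and omits $x$, so it equals $S'$. The items of $Y$ have no neighbours in $L(S)$, so they are adjacent to $x$.

(b) A set containing neither $S$ nor $S'$ omits an item of $T$, or it omits both ends of an edge between $X$ and $Y$. There is a route through $L(S)$, this item or edge, and $R(S')$.

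(c) Follow a route avoiding $W$ up to its first item $z$ in $S$. If $z \in T$, we can continue through $R(S')$ and avoid $W+y$, which is impossible. Hence $z \in X \setminus W$. By (a) we could also continue through any item of $Y-y$ outside $W$, so $Y-y \subseteq W$. If $|Y| \geq 2$, then $W$ meets $R(S)$ and so misses $L(S)$. Since $z \notin W+y$, part (b) gives $S' \subseteq W+y$.
\end{proof}

Let $x \in X$ and $y \in Y$. Then $x \notin U$ and $y \notin B$, so (P2) applies to $xy$. A partner of $y$ containing $x$ misses $R(S')$, and a partner of $x$ containing $y$ misses $L(S)$. By Lemma~\ref{lem:step}(c), the former requires $|X| \geq 2$ and the latter requires $|Y| \geq 2$. The same lemma now shows that every step is of one of three kinds.
\begin{itemize}
\item A \emph{split} has $X = \set{x}$ and $|Y| \geq 2$. Each $y \in Y$ lies in a partner of $x$.
\item A \emph{merge} has $|X| \geq 2$ and $Y = \set{y}$. Each $x \in X$ lies in a partner of $y$.
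\item An \emph{exchange} has $|X|,|Y| \geq 2$. For all $x \in X$ and $y \in Y$, at least one of $S-x+y$ and $S'-y+x$ is a face.
\end{itemize}

A step is \emph{easy} if both $X$ and $Y$ are faces, and \emph{hard} otherwise. A minimal separator $S$ is \emph{critical at} $z \in S$ if $S-z$ is a face, and \emph{critical} if this holds for some $z$. Thus $U$ is critical at each of its items. We fix a chain of steps
\[
B = S_0 \to S_1 \to \dots \to S_m = U
\]
having as many critical members as possible.

\begin{lemma}
\label{lem:chain}
The chain has the following properties.
\begin{enumerate}
\item[(a)] An item that has left never enters again. Every face contained in $\bigcup_i S_i$ is contained in some $S_{i-1} \cup S_i$.
\item[(b)] Suppose that $z$ belongs to $B$ or enters in a split, and that it leaves in a step that is not a split. Then some $S_i$ is critical at $z$.
\item[(c)] In every exchange and in every hard step, $T$ is a face.
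\item[(d)] For every hard step $S_j \to S_{j+1}$ there is a critical $S_i$, $i \leq j$, such that all steps from $S_i$ to $S_j$ are easy.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The items that have left before $S_i$ lie in $L(S_i)$, and those that enter later lie in $R(S_i)$. Given a face, take the least $i \geq 1$ for which it misses $R(S_i)$. It then misses $L(S_{i-1})$ as well, and the claim follows.

(b) Let $S_j,\dots,S_k$ be the members containing $z$, and let $W$ be a partner of $z$. If $W$ misses $L(S_k)$, or if $j>0$ and $W$ misses $R(S_j)$, we apply Lemma~\ref{lem:step}(c). Otherwise $W$ meets $L(S_k)$ and misses $L(S_j)$. Take the least $i$ for which $W$ meets $L(S_i)$, so that $j < i \leq k$. Then $W+z$ misses $L(S_{i-1})$ and $R(S_i)$. By Lemma~\ref{lem:step}(b) it contains $S_{i-1}$ or $S_i$, which is therefore critical at $z$.

(c) and (d). Cut the chain at its critical members, and consider a segment from $P$ to $Q$. Here $Q$ is critical, and $P$ is critical or equal to $B$. By the choice of the chain, no minimal separator strictly between $P$ and $Q$ is critical. If $W$ is a partner of $z$, then any minimal separator inside $W+z$ is critical at $z$. We conclude the following.
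\begin{itemize}
\item[$(*)$] If $W$ is a partner of $z$, and $W+z$ misses $L(P)$ and $R(Q)$, then one of $P,Q$ contains $z$ and is contained in $W+z$.
\end{itemize}
We use this to describe the splits.
\begin{itemize}
\item[$(\dagger)$] For a split $S \to S'$ of the segment, either $Y$ is a face contained in $Q$, or $S=P$ and $T+y$ is a face for some $y \in Y$.
\end{itemize}
Let $X = \set{x}$, and note that $x \in L(Q)$. Suppose first that some partner $W$ of $x$ contains an item $y \in Y$ and misses $R(Q)$. Since $y \in R(S)$, the set $W+x$ misses $L(S) \supseteq L(P)$. By $(*)$ we have $P \subseteq W+x$. Thus $P$ misses $L(S)$, so $S=P$ and $T+y \subseteq W$.

Suppose now that there is no such partner. Then each $y \in Y$ lies in a face meeting $R(Q)$, so $y \notin L(Q)$, and hence $Y \subseteq Q$. Let $Q$ be critical at $v$. It is enough to show that $v \notin Y$. If $v \in Y$, take a partner $W$ of $x$ containing $v$. It meets $R(Q)$ and misses $L(Q)$, and by our assumption $W \cap Q$ is not a partner of $x$. Follow a route avoiding $(W \cap Q)+x$ up to its first item $z$ in $Q$. Follow a route avoiding $W$ from its last item $z'$ in $Q$. Both pieces avoid $W+x$. The items $z$ and $z'$ lie in the face $Q-v$, so they are equal or adjacent. We obtain a route avoiding $W+x$, and this contradiction proves $(\dagger)$.

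If $P$ is not critical, we are in the first segment. By (b), a critical member precedes the first step of the chain that is not a split. So this segment consists of splits, and they are easy by $(\dagger)$.

From now on let $P$ be critical. The situation is then symmetric, and the mirror image of $(\dagger)$ holds for merges. Together with the description of exchanges, this proves (c). Moreover, a hard split is the first step of its segment, a hard merge is the last, and an exchange is the first or the last, since one of its ends is critical. To prove (d) we show that a segment has at most one hard step.

Suppose that the first step $P \to P'$ and the last step $Q' \to Q$ are distinct and hard. Denote their sets by $T_1,X_1,Y_1$ and $T_2,X_2,Y_2$. Neither $P'$ nor $Q'$ is critical. The first step is a split or an exchange, so $|Y_1| \geq 2$, and in either case $T_1+y_1$ is a face for some $y_1 \in Y_1$. Hence $y_1$ is adjacent to all of $P$. Likewise $|X_2| \geq 2$, and some $x_2 \in X_2$ is adjacent to all of $Q$.

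We claim that $Y_1 \subseteq Q$. Otherwise take $z \in Y_1 \setminus Q$ and a partner $W$ of $z$. By Lemma~\ref{lem:step}(c), $W$ meets $R(P')$, so it misses $L(P)$. Since $z \in R(P) \cap L(Q)$, it follows from $(*)$ that $W$ meets $R(Q)$, and so it misses $L(Q)$. The item $z$ leaves from a noncritical member of the segment. By Lemma~\ref{lem:step}(c) it leaves in a split, and by $(\dagger)$ the items entering in that split belong to $Q$. In particular $z \neq x_2$.

Every item of the chain in $L(Q)-z$ either belongs to $B$ or is adjacent to an item that left when it entered. By the previous paragraph, the latter item is again in $L(Q)-z$. Hence $s$ is joined to $x_2$ inside $L(Q)-z$. From $x_2$ we move to the last item in $Q$ of a route avoiding $W$, and continue along that route. We have avoided $W+z$, which is impossible. This proves the claim.

It follows that $Y_1 \subseteq T_2$, and symmetrically $X_2 \subseteq T_1$. By (c), both $Y_1$ and $X_2$ are faces. Also, $x_2y_1$ is an edge to which (P2) applies. By symmetry we may assume that $x_2$ has a partner $W$ containing $y_1$. Since $y_1 \in R(P)$, the face $W$ misses $L(P)$. By Lemma~\ref{lem:step}(c) it meets $L(Q')$, so it misses $R(Q)$. Now $(*)$ gives $X_1 \subseteq P-x_2 \subseteq W$. Thus the first step is easy, a contradiction.
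\end{proof}

\subsubsection*{Blocks and phases}
Let $n = |B|$. At the start, each item of $B$ forms an \emph{open block} of its own. We proceed along the chain using two kinds of moves. If the current separator is critical at an item of an open block, we \emph{close} one such block. Otherwise we take the next step.

Suppose that an item $x$ of an open block leaves in this step. No member of the chain has been critical at $x$. So the step is a split by Lemma~\ref{lem:chain}(b), and it is easy by Lemma~\ref{lem:chain}(c). We replace $x$ by $Y$ in its block. In this way the items of open blocks always belong to $B$ or have entered in splits, as Lemma~\ref{lem:chain}(b) requires. At $U$ all the remaining blocks get closed.

Number the blocks $1,\dots,n$ in the order of closing. A \emph{moment} is a position before or after a move, and it belongs to \emph{phase} $k$ if exactly $k$ blocks have been closed. At a moment of phase $k$ we use the following notation:
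\begin{itemize}
\item $w_j$ is the product of the items in block $j$, for $j>k$;
\item $D$ is the set of items of the current separator outside the open blocks;
\item $D_l$ is the union of $D$ and the blocks $k+1,\dots,l$, for $k \leq l \leq n$.
\end{itemize}

The set $D_n$ is the current separator, so it is never a face. For $l<n$, the set $D_l$ is a face just before block $l+1$ is closed. Let $\tau_l$ be the first moment at which $D_l$ is a face, and put $\tau_n = \infty$. Since $D_l \subseteq D_{l+1}$, we have $\tau_0 \leq \tau_1 \leq \dots \leq \tau_n$. A step in phase $k$ is \emph{early} if it starts before $\tau_k$.

\subsubsection*{Construction of $g$}
We maintain a function of the current separator, which in phase $k$ has the form
\[
\varphi = \varepsilon\, c\, \psi(w_{k+1},\dots,w_n).
\]
Here $\varepsilon = \pm1$, the function $c$ is a product of one literal of each item of $D$, and $\psi$ has full degree in its arguments. We write $c_W$ for the product of those factors of $c$ whose items lie in $W$. Initially $\varepsilon = c = 1$ and $\psi = f$. Each operation below replaces $\varphi$ by a function $\varphi'$ such that
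\begin{equation}
\label{eq:transfer}
\varphi \leq \varphi' + h \quad \text{for some } h \in \lin\K.
\end{equation}
The first three operations give equality everywhere.

\emph{Shift.} At the moment $\tau_l$, $l<n$, add $M_l\, w_{k+1}\cdots w_l$ to $\psi$. Here $M_l = 2^{n-l}M$ for a fixed $M > 2^n\max|f|$. The degree stays full, and $\varphi$ changes by a function of the face $D_l$.

\emph{Closing.} When block $k+1$ is closed, write $\psi = \psi_0 + w_{k+1}\psi_1$, where $\psi_0$ and $\psi_1$ do not involve $w_{k+1}$. Replace $c$ by $c\,w_{k+1}$ and $\psi$ by $\psi_1$. The discarded term does not involve the critical item, so it is a function of a face.

\emph{Flip.} If the current separator is critical at an item of $D$, we may negate the literal of this item and change the sign of $\varepsilon$. The difference again does not involve the critical item. Flips will be used only to prepare hard steps.

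For each step we will choose a product $\xi = \prod_{x \in X}\ell_x$ of literals on $X$, and a product $\eta = \prod_{y \in Y}\ell_y$ of literals on $Y$. By Lemma~\ref{lem:step}(a),
\[
\pi = \sum_{x \in X}\sum_{y \in Y}(1-\ell_x)(1-\ell_y)
\]
belongs to $\lin\K$. It vanishes if $\xi+\eta \geq 1$, and is at least $1$ otherwise. In an easy step, $\xi+\eta-1+2\pi$ also belongs to $\lin\K$. It vanishes if $\xi+\eta = 1$, and is at least $1$ otherwise. We may add a large multiple of these penalties to $h$. It is therefore enough to verify Eq.~\ref{eq:transfer} at the points with $\xi+\eta = 1$ for an easy step, and at those with $\xi+\eta \geq 1$ for a hard step.

\emph{Easy step.} We keep $\psi$ and make the following choices. In all but the first row we have $X \subseteq D$.
\[
\begin{array}{l|cccc}
 & \xi & \eta & c' & \varepsilon' \\ \hline
\text{split of } x \text{ in an open block} & 1-x & m_Y & c & \varepsilon \\
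\text{split of } x \in D & 1-c_X & m_Y & c_T m_Y & \varepsilon \\
\text{merge into } y & c_X & 1-y & c_T\, y & \varepsilon \\
\text{exchange} & c_X & m_Y & c_T m_Y & -\varepsilon
\end{array}
\]
Assume that $\xi+\eta=1$. In the first row $x = m_Y$, so every $w_j$ keeps its value. In the first three rows $\varphi = \varphi'$. In the last row $\varphi - \varphi' = \varepsilon c_T\psi$, which is a function of the face $T$. Thus Eq.~\ref{eq:transfer} holds, with equality whenever $\xi+\eta=1$.

\emph{Hard step.} Now $X \subseteq D$ and $T$ is a face. Let $\psi^+ = \max\set{\psi,0}$. Since $\psi = \psi^+ - (-\psi)^+$, we can make $\psi^+$ have full degree, by negating both $\psi$ and $\varepsilon$ if necessary.

We can also arrange that $\varepsilon = -1$. If it is not, we insert a flip at the critical separator given by Lemma~\ref{lem:chain}(d), after the closings made there. This reverses $\varepsilon$ at the present step, and affects neither $\psi$ nor any earlier hard step.

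Put $\xi = c_X$ and $\eta = m_Y$. If $\xi+\eta \geq 1$, then
\[
\varphi = -c_T\psi + c_T(1-\xi)\psi \leq -c_T\psi + c_T\,\eta\,\psi^+ .
\]
The term $c_T\psi$ is a function of the face $T$. So Eq.~\ref{eq:transfer} holds with $\varepsilon'=1$, $c' = c_T\eta$, and $\psi' = \psi^+$. There is equality if $\psi>0$ and $\xi+\eta=1$, and also if $\psi \leq 0$ and $\xi=1$.

The shifts guarantee that \emph{$\psi$ is positive everywhere at each hard step that is not early}. To see this, we check by induction that in phase $k$
\[
\psi = \rho + \sum_l \pm M_l\, w_{k+1}\cdots w_l, \qquad |\rho| \leq 2^k\max|f|,
\]
where the sum is over those $l \geq k$ for which $\tau_l$ has been reached. Shifts and negations preserve this form. A closing removes the term $l=k$, shortens the other terms, and at most doubles $\max|\rho|$. Before $\tau_k$ the sum is empty, so passing to $\psi^+$ preserves the form. From $\tau_k$ on, the constant term $\pm M_k$ determines the sign of $\psi$, because $M_k > M + \sum_{k<l<n}M_l$. At a hard step this sign is positive, since $\psi^+$ has full degree, and then $\psi^+ = \psi$.

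At the end $D=U$ and $\varphi = \lambda c$ for a constant $\lambda \neq 0$. Adding up all the instances of Eq.~\ref{eq:transfer}, we obtain
\[
f \leq g = \lambda c + h, \qquad h \in \lin\K,
\]
where $c$ is the indicator of one point of $\set{0,1}^U$. This proves (i).

\subsubsection*{Construction of $\delta$}
For an early hard step, let $\gamma$ be the indicator of $\psi>0$, which is a function of $T$. For all other steps let $\gamma=1$. Define a function of $S \cup S'$ by
\[
\kappa = \xi - \gamma\,\eta\,\tilde\chi_X,
\]
where $\tilde\chi_X = \pm\chi_X$ has the value $1$ at the point of $\set{0,1}^X$ with $\xi=1$. The sum of $\kappa$ over the values of $X$ is $1$. Moreover, $\kappa \neq 0$ only if $\gamma=1$ and $\xi+\eta=1$, or if $\gamma=0$ and $\xi=1$. At these points Eq.~\ref{eq:transfer} holds with equality.

Let $\delta$ be the product of $\chi_U$ and the functions $\kappa$ of all the steps, at the points where all items outside the chain are $0$. Let $\delta=0$ elsewhere. Then (ii) holds.

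Write $\delta_W$ for the marginal of $\delta$ on $W$. Summing out the leaving items one step at a time, we see that $\delta_U = \chi_U$, and that $\delta_{S \cup S'} = \kappa\,\delta_{S'}$ for every step.

Each $\gamma$ is a function of block products $w_j$, and these blocks are open at all earlier moments. For a member $S$ of the chain, let $\alpha_S$ be the product of the functions $\gamma$ of all the steps after $S$, evaluated at the block products of $S$. We claim that $\delta_S = \pm\chi_S\,\alpha_S$. This is true for $S=U$. If it is true for $S'$, then
\begin{equation}
\label{eq:bag}
\delta_{S \cup S'} = \pm\chi_T\,\chi_Y\,\alpha_{S'}\,(\xi - \gamma\,\eta\,\tilde\chi_X).
\end{equation}
Where $\kappa \neq 0$, the step does not change the values of the block products. So we may evaluate $\alpha_{S'}$ at the products before the step, which do not involve $Y$. The sums of $\chi_Y$ and of $\chi_Y\eta$ over the values of $Y$ are $0$ and $\pm1$, respectively. Summing Eq.~\ref{eq:bag} over $Y$ now proves the claim for $S$.

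It remains to prove (iii). Let $W$ be a face. If it has an item outside the chain, then $\delta\, m_W = 0$. Otherwise $W \subseteq S \cup S'$ for some step, by Lemma~\ref{lem:chain}(a).

Let $k$ be the phase of the first early hard step after $S$, or $k=n$ if there is none. Then $\alpha_S$ involves only the blocks $k+1,\dots,n$. The rest of $S$ is $D_k$, which is not a face, because $\tau_k$ has not been reached. Hence there is an item $u \in S \setminus W$ outside these blocks, and neither $\gamma$ nor $\alpha_{S'}$ depends on it. The same argument gives an item $u' \in S' \setminus W$ on which $\alpha_{S'}$ does not depend.

Multiply Eq.~\ref{eq:bag} by $m_W$ and expand the bracket. The term containing $\xi$ changes its sign when $u'$ is negated, and the other term changes its sign when $u$ is negated. Both terms therefore sum to zero, and $\langle\delta,m_W\rangle = 0$. Finally, by (ii),
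\[
\langle\delta,f\rangle = \langle\delta,g\rangle = \lambda\langle\delta,c\rangle = \pm\lambda \neq 0,
\]
because $\delta_U = \chi_U$. \qed

\subsection{Proof of Theorem~\ref{thr:union}}
Assume (b), and let $\theta$ be consistent on $\HH_1$ and on $\HH_2$. We show by induction on $|C|$ that it is consistent on every $\F_C$. For an irreducible $\F_C$ this follows from (b). For a reducible one, take satisfying distributions $p_1$ on $C_1$ and $p_2$ on $C_2$. Since $C_1 \cap C_2 \in \F$, they have the same marginal $p_0$ on this intersection. Then $p_1p_2/p_0$, with $0/0=0$, satisfies the frequencies of $\F_C$.

Conversely, suppose that an irreducible $\F_C$ is contained in neither family. It has maximal members $B \notin \HH_1$ and $U \notin \HH_2$. They are distinct because $\F = \HH_1 \cup \HH_2$. Neither is a singleton, since an isolated item would make $\F_C$ reducible. Let $\K = \F_C \setminus \set{B,U}$.

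Suppose that some $S \in \K$ is a separator. Any path from $B$ to $U$ can be shortened so that it uses no edge inside $B$ or $U$. So the nonempty sets $B \setminus S$ and $U \setminus S$ lie in different components of the graph of $\F_C$ with $S$ removed, and $\F_C$ is reducible. This contradiction shows that $B$ and $U$ are linked in $\K$.

Apply Theorem~\ref{thr:link} with $f = m_B$. Take $p$ and $q$ as in Eq.~\ref{eq:gap}, with the items outside $C$ set to $0$. Put $\theta_B = \mean{q}{m_B}$, and $\theta_W = \mean{p}{m_W}$ for all other $W \in \F$. Then $p$ satisfies $\theta$ on $\HH_1$, and $q$ satisfies $\theta$ on $\HH_2$. By Eq.~\ref{eq:gap}, no distribution satisfies all of $\theta$, so (a) fails. \qed

\end{document}
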